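# Exact relations between the space and time statistics of surface gravity wave turbulence.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We relate the time and space structure functions (SFs) of gravity waves directly through the free-surface Euler equations, without assuming weak nonlinearity, random phases or a particular crest shape. We consider patches where the flow is potential and Taylor stable, the speed is at most $U$, and the inclination stays below $35.26^\circ$ ($45^\circ$ for long-crested waves). There the mean acceleration and mean square strain obey a bound that is independent of the small-scale roughness. It follows that the second time difference of the elevation equals a second space difference, taken along the local velocity, up to a remainder whose $p$-th moment is $O(\tau^{\min(3p/2,\,p+1)})$. This remainder estimate is optimal for every $p$. We extend the relation to seas with breaking and deduce inequalities between the SF exponents in the two domains. They show when the space signal can be more intermittent than the time signal.

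## I. Introduction

Random water waves are usually recorded at a fixed point, whereas theories of wave turbulence make their predictions in space. For weak waves, the two descriptions are connected by the dispersion relation. For the sharp crests that are held responsible for intermittency, the connection has had to be postulated.

Nazarenko, Lukaschuk, McLelland and Denissenko [1] measured both signals in the same flume. Their time SFs followed the Zakharov–Filonenko (ZF) scaling [2] at low orders and the scaling of Kuznetsov's (Ku) ridges [3] at high orders. The space signal was more intermittent, which they attributed to crests that hardly propagate. Their analysis rested on a model in which random-phased waves coexist with singular crests, and each crest passes the probe at constant velocity with its shape preserved.

Intermittency of the time signal has also been studied in Refs. [4, 5], and recent simulations follow a ZF cascade as the surface steepens [6]. Sweeping of small scales by large ones is an old idea, both in hydrodynamic turbulence [7] and for linear surface waves [8]. Most recently, Falkovich [9] used physical arguments and one-loop corrections to propose that an $\omega^{-4}$ frequency spectrum accompanies the Phillips (Ph) wavenumber spectrum [10] in strong turbulence.

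On the rigorous side, Isett [11] and Colombo, De Rosa and Forcella [12] showed that spatial regularity of an Euler velocity field implies regularity in time. These results concern fixed domains, and the spatial regularity of the velocity is a hypothesis. The work closest to our method is that of Alazard and Zuily [13], who found exact virial identities for water waves. We know of no earlier derivation of a relation between the space and time SFs of the elevation at finite steepness.

In this paper we derive such a relation. The new step is that a combination of two identities of Ref. [13], written in local form, has a definite sign below a critical slope. This supplies the velocity regularity that otherwise has to be assumed. The main results are Eqs. (16), (17), (22) and (23). For a sea without steep events, they imply that the time and space exponents obey

$$\zeta(p)\ \ge\ \min\{\xi(p),\ 3p/2,\ p+1\}.$$

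They also imply that any part of the time signal rougher than $\min(3p/2,p+1)$ is spatial structure carried past the probe by the fluid.

Section II recalls the scaling predictions and the equations of motion, and Section III states our assumptions. Section IV contains the derivations. Section V discusses their meaning and their limits.

## II. Theoretical background.

### A. Statistics of the height increments.

Let $\eta(\mathbf x,t)$ be the elevation, with $\mathbf x\in\mathbb R^d$. Here $d=2$ for a general sea and $d=1$ for long-crested waves. We use second differences,

$$\begin{aligned}\delta_\tau\eta&=\eta(\mathbf x,t+\tau)-2\eta(\mathbf x,t)+\eta(\mathbf x,t-\tau),\\ \delta_{\mathbf y}\eta&=\eta(\mathbf x+\mathbf y,t)-2\eta(\mathbf x,t)+\eta(\mathbf x-\mathbf y,t).\end{aligned}\tag{1}$$

For $p>0$, let $\Gamma_l(\mathbf x,t)$ be the mean of $|\delta_{\mathbf y}\eta|^p$ over $|\mathbf y|\le l$. The SFs and their exponents are

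$$S_\tau(p)=\langle|\delta_\tau\eta|^p\rangle\sim\tau^{\zeta(p)},\qquad S_l(p)=\langle\Gamma_l\rangle\sim l^{\xi(p)}.\tag{2}$$

### B. Scalings of random waves and singular crests.

For one-dimensional spectra $E_k\sim k^{-\mu}$ and $E_\omega\sim\omega^{-\nu}$ with indices between 1 and 5, one has $\xi(2)=\mu-1$ and $\zeta(2)=\nu-1$. The predicted pairs $(\mu,\nu)$ are $(5/2,4)$ for ZF, $(3,5)$ for Ph, $(4,4)$ for Ku and $(3,4)$ in Ref. [9].

For random waves together with crests of profile $|x|^a$ and dimension $D$, the model of Ref. [1] gives

$$S_\tau(p)\sim\tau^{p(\nu-1)/2}+\tau^{2-D+ap}.\tag{3}$$

The measured time exponents were close to $3p/2$ at low $p$ and were fitted by $1+1.05p$ at high $p$.

### C. Equations of motion.

Consider a potential flow $\mathbf u=(\mathbf u_\perp,w)=\nabla\phi$ of unit density, with constant pressure $P$ on the surface. Denote the surface velocity by $\mathbf u_s=(\mathbf V,B)$, and put

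$$\mathbf N=(-\nabla\eta,1),\qquad \partial_N=\mathbf N\cdot\nabla,\qquad D_t=\partial_t+\mathbf V\cdot\nabla .$$

Gradients of surface quantities are horizontal. On the surface $\nabla P=-A\mathbf N$, where $A=-\partial_zP$ is the Taylor coefficient. The kinematic condition and the Euler equation read

$$D_t\eta=B,\qquad D_t\mathbf V=-A\nabla\eta,\qquad D_tB=A-g.\tag{4}$$

The chain rule gives $\partial_iB=\phi_{iz}+\eta_i\phi_{zz}$ and $\partial_iV_j=\phi_{ij}+\eta_i\phi_{jz}$, where $\eta_i=\partial_i\eta$. Using $\Delta\phi=0$ and summing over repeated horizontal indices, we find

$$\nabla\cdot\mathbf V=-\partial_Nw,\qquad D_t\eta_i=\partial_iB-\eta_j\partial_iV_j=\partial_Nu_i-\eta_i\nabla\cdot\mathbf V.\tag{5}$$

Equations (4) and (5) yield two balance laws,

$$\begin{aligned}\partial_tB+\nabla\cdot(B\mathbf V)&=A-g-\tfrac12\partial_Nw^2,\\ \partial_t(\mathbf V\cdot\nabla\eta)+\nabla\cdot[(\mathbf V\cdot\nabla\eta)\mathbf V]&=-A|\nabla\eta|^2+\tfrac12\partial_N|\mathbf u_\perp|^2 .\end{aligned}\tag{6}$$

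These are local forms of two of the higher-order virial identities in Ref. [13].

## III. Mathematical setup.

Fix a speed $U$ and a slope

$$s<1/\sqrt d .$$

For $X=(\mathbf x_0,t_0)$, let $Q(X,r)$ be the space-time cube $|\mathbf x-\mathbf x_0|_\infty\le r$, $U|t-t_0|\le r$. We write $\langle\cdot\rangle_r$ for the mean over this cube. We call the cube a *regular patch* if the following hold throughout it.

1. The surface is a smooth graph, and the layer $\eta-r\le z\le\eta$ is filled by a smooth flow of the kind described in Section II C.
2. The speed in this layer is at most $U$.
3. On the surface, $|\nabla\eta|\le s$ and $A\ge0$.

The condition $A\ge0$ is Taylor's stability condition. It holds automatically for deep-water flows that are potential everywhere [14]. Outside the patch there may be paddles, walls, whitecaps or vorticity.

Constants $C$ depend only on $d$, $s$ and $p$ unless stated otherwise. In particular, they do not depend on the curvature, on the velocity gradient or on the length of the inertial range.

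Let $\rho(X)$ be the supremum of the radii $r\le U^2/g$ for which $Q(X,r)$ is regular, with $\rho=0$ if there are none. Thus $\rho$ is the distance to the nearest steep or otherwise irregular event, capped at $U^2/g$. A cube inside a regular patch is regular, so

$$|\rho(X)-\rho(X')|\le r\quad\text{for }X'\in Q(X,r).\tag{7}$$

Brackets without a subscript denote the average for a statistically homogeneous and stationary field. For such a field we also assume that $\eta$ is continuous everywhere and that the surface moves no faster than $U$. This means that each of its points at time $t+\sigma$ lies within $U|\sigma|$ of the surface at time $t$. Where $\rho=0$, $\mathbf V$ may be any jointly stationary and homogeneous field with $|\mathbf V|\le U$.

## IV. Results.

### A. Acceleration and strain.

Let us add $\lambda$ times the first law in (6) to the second, with $0\le\lambda\le1/d$. Setting

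$$m=\mathbf V\cdot\nabla\eta+\lambda B,\qquad \Theta=\tfrac12(|\mathbf u_\perp|^2-\lambda w^2),$$

we obtain

$$\partial_tm+\nabla\cdot(m\mathbf V)+\lambda g=A(\lambda-|\nabla\eta|^2)+\partial_N\Theta .\tag{8}$$

The matrix $\nabla\mathbf u$ is symmetric and traceless. Its horizontal block therefore has squared norm at least $\phi_{zz}^2/d$, and

$$|\nabla\mathbf u|^2\ge(1+1/d)\,\phi_{zz}^2+2\sum_i\phi_{iz}^2\ge(1+1/d)\,|\nabla w|^2 .$$

This is the refined Kato inequality of Stein and Weiss [15]. Since the components of $\mathbf u$ are harmonic,

$$\Delta\Theta=|\nabla\mathbf u|^2-(1+\lambda)|\nabla w|^2\ge K|\nabla\mathbf u|^2,\qquad K=\frac{1-d\lambda}{d+1}.\tag{9}$$

In a regular patch, the first term on the right of (8) is nonnegative when $\lambda\ge s^2$. The second is the flux of a subharmonic function when $\lambda\le1/d$. The two conditions are compatible because $s^2<1/d$.

Now let $Q(X,R)$ be regular, and take $\lambda=(s^2+1/d)/2$. We localize (8) by the usual Caccioppoli argument. Choose a cutoff $0\le\chi(\mathbf x,t)\le1$ supported inside this cube, equal to 1 on $Q(X,R/2)$, and satisfying $|\nabla\chi|+|\partial_t\chi|/U\le C/R$. Extend it into the fluid as $\Psi=\chi\,\vartheta(\eta-z)$, where $\vartheta$ equals 1 on $[0,R/2]$ and falls to 0 at $R$. We can arrange that $|\nabla\Psi|\le C/R$.

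Since $|\nabla\Theta|\le U|\nabla\mathbf u|$, the divergence theorem and Young's inequality give, at each time,

$$\begin{aligned}\int\chi^2\partial_N\Theta\,d\mathbf x&=\int(\Psi^2\Delta\Theta+2\Psi\nabla\Psi\cdot\nabla\Theta)\,d\mathbf x\,dz\\&\ge\frac K2\int\Psi^2|\nabla\mathbf u|^2\,d\mathbf x\,dz-\frac{2U^2}{K}\int|\nabla\Psi|^2\,d\mathbf x\,dz .\end{aligned}$$

The last integral is at most $CR^{d-1}$.

Multiply (8) by $\chi^2$ and integrate over $\mathbf x$ and $t$. The left side becomes $\int(\lambda g\chi^2-mD_t\chi^2)$, where $|m|\le2U$ and $|D_t\chi^2|\le CU/R$. Hence

$$(\lambda-s^2)\int\chi^2A+\frac K2\int\Psi^2|\nabla\mathbf u|^2\le C\Big(g+\frac{U^2}R\Big)|Q(X,R)| .$$

Both terms on the left are nonnegative. Define

$$M_r=g+A+\int_{\eta-r}^{\eta}|\nabla\mathbf u|^2dz,\qquad G=g+\frac{U^2}{R}.$$

We have proved that *in every regular patch of radius $R$,*

$$\langle M_{R/2}\rangle_{R/2}\le CG.\tag{10}$$

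The constants are explicit for an unforced potential flow that is periodic in space and time, over a flat bottom or in deep water, with $|\nabla\eta|\le s$. In this case $A\ge0$ by the maximum principle, since $\Delta P=-|\nabla\mathbf u|^2$ and $\partial_zP=-g$ at the bottom. No cutoff is needed, and $\partial_z\Theta$ vanishes at the bottom. Averaging (8) with $\lambda=1/d$ and with $\lambda=s^2$ gives, respectively,

$$\langle A\rangle\le\frac{g}{1-ds^2},\qquad\Big\langle\int|\nabla\mathbf u|^2dz\Big\rangle\le\frac{(d+1)s^2g}{1-ds^2}.\tag{11}$$

The critical inclinations are $45^\circ$ for $d=1$ and $35.26^\circ$ for $d=2$. Both exceed the $30^\circ$ of the Stokes corner. They correspond to vertex angles of $90^\circ$ and $109.47^\circ$, exactly those at which the acceleration becomes large in Longuet-Higgins's hyperbolic jets [16].

### B. Fluctuations of the surface velocity.

Let us now show that $M_r$ controls the variation of $\mathbf u_s$ in both space and time. Take a regular cube of radius $r$, with spatial section $\Omega$. Flatten the layer by putting $\mathbf v(\mathbf x,b,t)=\mathbf u(\mathbf x,\eta-b,t)$ for $0\le b\le r$. Then $|\nabla\mathbf v|^2\le3|\nabla\mathbf u|^2$.

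Choose a smooth weight $f\ge0$ supported inside $\Omega$, with unit integral and $f+r|\nabla f|\le Cr^{-d}$. Define

$$\mathbf c(t)=\int f\,\mathbf u_s\,d\mathbf x,\qquad e(t)=r^{-d}\int_\Omega\int_0^r|\nabla\mathbf v|^2\,db\,d\mathbf x .$$

The Poincaré and trace inequalities on the box $\Omega\times[0,r]$ give

$$r^{-d}\int_\Omega|\mathbf u_s-\mathbf c|^2+r^{-d-1}\int_\Omega\int_0^r|\mathbf v-\mathbf c|^2\le Cr\,e(t).\tag{12}$$

By (4),

$$\dot{\mathbf c}=\int f\,(A\mathbf N-g\hat{\mathbf z})\,d\mathbf x+\int(\mathbf c_\perp\cdot\nabla f)(\mathbf u_s-\mathbf c)\,d\mathbf x-\int f\,(\mathbf V-\mathbf c_\perp)\cdot\nabla\mathbf u_s\,d\mathbf x .$$

Since $A\ge0$, the first integral is at most $C(g+\bar A)$, where $\bar A$ is the mean of $A$ over $\Omega$. By (12), the second is at most $CU(e/r)^{1/2}$.

For the third integral, set $F_j=f(\mathbf x)(1-b/r)(v_j-c_j)$ for horizontal $j$. Integrating $\partial_b(F_j\partial_j\mathbf v)$ over the box, and then integrating by parts in $x_j$, we get

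$$\int_\Omega F_j\,\partial_j\mathbf v\,\big|_{b=0}=\int_\Omega\int_0^r(\partial_jF_j\,\partial_b\mathbf v-\partial_bF_j\,\partial_j\mathbf v).$$

The integrand on the right is at most $Cr^{-d}(|\nabla\mathbf v|^2+|\mathbf v-\mathbf c|^2/r^2)$. By (12), the integral is at most $Ce$. Therefore

$$|\dot{\mathbf c}|\le C(g+\bar A+e)+CU(e/r)^{1/2}.$$

Integrate this over the duration $2r/U$ of the cube, and write $M=\langle M_r\rangle_r$. For any two times in the cube,

$$|\mathbf c(t)-\mathbf c(t')|\le CrM/U+C(rM)^{1/2}.$$

The left side is also at most $2U$, and $\min(2U,\,CrM/U)\le C(rM)^{1/2}$. Thus $\mathbf c$ varies by at most $C(rM)^{1/2}$.

Combining this with (12), we conclude that *every regular cube has a constant vector $\mathbf c$, with $|\mathbf c|\le U$, for which*

$$\langle|\mathbf u_s-\mathbf c|^2\rangle_r\le Cr\,\langle M_r\rangle_r .\tag{13}$$

### C. Height increments in a regular patch.

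Let $Q(X,R)$ be regular, and put

$$l=U\tau\le R/8,\qquad\varepsilon=G\tau/U,\qquad q=\min(1,p/2).$$

Divide $Q(X,R/4)$ into equal cubic cells with centers $X_n$ and radius between $l/2$ and $l$. The enlarged cubes $Q_n=Q(X_n,2l)$ lie in $Q(X,R/2)$ and have bounded overlap. Let $\mathbf c_n$ be the vector that (13) gives for $Q_n$. Summing over $n$, and using $M_{2l}\le M_{R/2}$ and (10), we find

$$\sum_n\int_{Q_n}|\mathbf u_s-\mathbf c_n|^2\le CGl\,|Q(X,R/4)| .\tag{14}$$

A point of cell $n$ stays in $Q_n$ when it is shifted by at most $l$ in space and $\tau$ in time. Hence (14) bounds the velocity SFs:

$$\begin{aligned}\langle|\mathbf u_s(\mathbf x+\mathbf y,t)-\mathbf u_s(\mathbf x,t)|^2\rangle_{R/4}&\le CG|\mathbf y|\qquad(|\mathbf y|\le R/8),\\ \langle|\mathbf u_s(\mathbf x,t+\tau)-\mathbf u_s(\mathbf x,t)|^2\rangle_{R/4}&\le CGU\tau .\end{aligned}\tag{15}$$

For $R=U^2/g$ we have $G=2g$. The first bound is then the Ph scaling, and the second is the scaling associated with Toba's spectrum $gU\omega^{-4}$ [17]. Here both are upper bounds that follow from the equations of motion.

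Let us turn to the elevation. Take $(\mathbf x,t)$ in cell $n$, and write $\mathbf c_n=(\mathbf c_\perp,c_z)$ and $\mathbf h=\tau\mathbf c_\perp$. The kinematic condition can be written as

$$\partial_t\eta+\mathbf c_\perp\cdot\nabla\eta=c_z+(\mathbf u_s-\mathbf c_n)\cdot\mathbf N .$$

Integrating along straight lines gives

$$\eta(\mathbf x,t\pm\tau)-\eta(\mathbf x\mp\mathbf h,t)\mp\tau c_z=\pm\int_0^\tau[(\mathbf u_s-\mathbf c_n)\cdot\mathbf N]\big(\mathbf x\mp(\tau-\sigma)\mathbf c_\perp,\ t\pm\sigma\big)\,d\sigma .$$

When the two identities are added, the left side becomes $\delta_\tau\eta-\delta_{\mathbf h}\eta$. Each integrand is a translate of one function and is evaluated inside $Q_n$. By Minkowski's inequality,

$$\int_{\text{cell }n}|\delta_\tau\eta-\delta_{\mathbf h}\eta|^2\le C\tau^2\int_{Q_n}|\mathbf u_s-\mathbf c_n|^2 .$$

The slope bound also gives $|\delta_{\tau\mathbf V}\eta-\delta_{\mathbf h}\eta|\le2s\tau|\mathbf V-\mathbf c_\perp|$. Here the step $\tau\mathbf V$ is evaluated at the central point $(\mathbf x,t)$.

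By (14), both differences have mean square at most $C\tau^2Gl=Cl^2\varepsilon$ over $Q(X,R/4)$. Both are also at most $Cl$ pointwise. Their $p$-th moments are therefore at most $Cl^p\varepsilon^q$. For $p\le2$ this follows from Hölder's inequality, and for $p\ge2$ from the pointwise bound.

To pass from the step $\mathbf h$ to the ordinary space SF, we use a standard averaging device. For every $\mathbf y$,

$$2\delta_{\mathbf h}\eta(\mathbf x)=\delta_{\mathbf y+\mathbf h}\eta(\mathbf x)+\delta_{\mathbf y-\mathbf h}\eta(\mathbf x)-\delta_{\mathbf y}\eta(\mathbf x+\mathbf h)-\delta_{\mathbf y}\eta(\mathbf x-\mathbf h).$$

Take the $p$-th power of the modulus and average over $|\mathbf y|\le l$. Since $|\mathbf h|\le l$, this gives

$$\int_{\text{cell }n}|\delta_{\mathbf h}\eta|^p\le C\int_{Q_n}\Gamma_{2l}.$$

Summing over the cells, we reach our first main result. *In every regular patch of radius $R$, for every $p>0$ and $U\tau\le R/8$,*

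$$\langle|\delta_\tau\eta-\delta_{\tau\mathbf V}\eta|^p\rangle_{R/4}\le Cl^p\varepsilon^q,\tag{16}$$

$$\langle|\delta_\tau\eta|^p\rangle_{R/4}\le C\langle\Gamma_{2l}\rangle_{R/2}+Cl^p\varepsilon^q,\tag{17}$$

*where*

$$l^p\varepsilon^q=\begin{cases}(GU\tau^3)^{p/2},&p\le2,\\ GU^{p-1}\tau^{p+1},&p\ge2.\end{cases}\tag{18}$$

These estimates are deterministic. Equation (16) is a quantitative form of the frozen-passage assumption of Refs. [1, 3], and it identifies the passage velocity as that of the fluid.

### D. Structure functions of a sea with breaking.

Now let us allow irregular events in a homogeneous stationary field. Put $l=U\tau$, and let

$$H_l=\max_{|\mathbf y|\le l}|\eta(\mathbf x+\mathbf y,t)-\eta(\mathbf x,t)|$$

be the local height variation. With $\mathbf 1$ denoting an indicator, define

$$W=l^p\big\langle\min(1,l/\rho)^q\big\rangle,\qquad Z=\big\langle\mathbf 1_{\rho<16l}\,H_l^p\big\rangle.\tag{19}$$

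First consider points with $\rho\ge16l$. Divide them into the sets $\mathcal A_j=\{R_j\le\rho<2R_j\}$, where $R_j=2^{j+4}l$ and $j\ge0$. For any nonnegative field quantity $F$, homogeneity and stationarity give

$$\langle\mathbf 1_{\mathcal A_j}F\rangle=\big\langle\langle\mathbf 1_{\mathcal A_j}F\rangle_{R_j/8}\big\rangle.\tag{20}$$

By (7), the inner mean vanishes unless its center belongs to

$$\mathcal B_j=\{7R_j/8\le\rho\le17R_j/8\}.$$

At such a center, the cube of radius $R=R_j/2$ is regular and $l\le R/8$. Moreover $R\le U^2/g$, so $\varepsilon\le2l/R\le9l/\rho$. Equations (16) and (20) now give

$$\big\langle\mathbf 1_{\mathcal A_j}|\delta_\tau\eta-\delta_{\tau\mathbf V}\eta|^p\big\rangle\le Cl^p\big\langle\mathbf 1_{\mathcal B_j}(l/\rho)^q\big\rangle.\tag{21}$$

Each point belongs to at most two of the sets $\mathcal B_j$, and $l/\rho\le1$ on them. The sum of (21) over $j$ is thus at most $CW$.

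The same argument applied to (17) produces the extra term $C\langle\mathbf 1_{\mathcal B_j}\langle\Gamma_{2l}\rangle_{R_j/4}\rangle$. By (7) and translation invariance, this is at most

$$C\langle\mathbf 1_{5R_j/8\le\rho\le19R_j/8}\,\Gamma_{2l}\rangle .$$

These sets also overlap at most twice, so the extra terms sum to at most $CS_{2l}(p)$.

At the remaining points, where $\rho<16l$, we use only kinematics. The speed limit on the surface implies $|\delta_\tau\eta|\le2(l+H_l)$, and clearly $|\delta_{\tau\mathbf V}\eta|\le2H_l$. Since $\mathbf 1_{\rho<16l}\le16^q\min(1,l/\rho)^q$, these points contribute at most $C(W+Z)$.

This proves our second main result. *For every field described in Section III, and for all $p>0$ and $\tau>0$,*

$$\langle|\delta_\tau\eta-\delta_{\tau\mathbf V}\eta|^p\rangle\le C(W+Z),\tag{22}$$

$$S_\tau(p)\le C\,[\,S_{2U\tau}(p)+W+Z\,].\tag{23}$$

No restriction has been placed on the slope or on the dynamics within the irregular events.

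### E. Scaling exponents and spectra.

A smooth field has trivial exponents at its smallest scales. To describe an arbitrarily long inertial range, we consider a family of fields with common values of $g$, $s$ and $U$. The exponent of a quantity is the supremum of the powers $\gamma$ for which it is $O(l^\gamma)$ as $l\to0$, uniformly over the family.

Suppose that, uniformly over the family, the slope has some finite bound, however large, and that the irregular events have dimension at most $D$ in the sense that

$$\Phi(r)\equiv\langle\mathbf 1_{\rho<r}\rangle\le(r/r_0)^{d-D}.$$

The slope bound gives $Z\le\mathrm{const}\cdot W$. By Fubini's theorem,

$$W=q\,l^{p+q}\int_l^\infty\Phi(r)\,r^{-q-1}dr .$$

Hence $W=O(l^{\kappa(p)})$, with an extra logarithm if $q=d-D$, where

$$\kappa(p)=\min\{3p/2,\ p+1,\ p+d-D\}.\tag{24}$$

If $\rho$ is bounded below, the last entry is absent. It is also irrelevant when $D\le d-1$. Breaking along ridges or at isolated points therefore leaves $\kappa$ unchanged.

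Let $\xi_V(p)$ be the exponent of the swept SF $\langle|\delta_{\tau\mathbf V}\eta|^p\rangle$, which depends only on instantaneous fields. Equations (22) and (23) give

$$\min(\zeta,\kappa)=\min(\xi_V,\kappa),\qquad\zeta\ge\min(\xi,\kappa).\tag{25}$$

For $d=2$, the three entries of (24) are the ZF scaling, the Ku scaling and the crest term of (3) with $a=1$. None of these structures was assumed in the derivation.

If the slope is unbounded, as for the spikes with $a<1$ in Ref. [1], then (25) holds with $\kappa$ replaced by the exponent of $W+Z$. On the spikes themselves, our estimate is purely kinematic.

Let us now ask when the space signal can be rougher than the time signal. Fix $U_0>0$, and let $\mathbf e=\mathbf V/|\mathbf V|$. The substitution $r=\tau|\mathbf V|$ at each point gives

$$\frac1l\int_0^l\big\langle\mathbf 1_{|\mathbf V|\ge U_0}|\delta_{r\mathbf e}\eta|^p\big\rangle\,dr\le\frac Ul\int_0^{l/U_0}\langle|\delta_{\tau\mathbf V}\eta|^p\rangle\,d\tau .\tag{26}$$

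By (25), the left side has exponent at least $\min(\zeta,\kappa)$.

For $d=1$, the left side is exactly the contribution to $S_l(p)$ from points with $|\mathbf V|\ge U_0$. Thus *if $\xi<\min(\zeta,\kappa)$, the exponent $\xi$ is set by the points with $|\mathbf V|<U_0$, for every $U_0>0$.* If instead a current keeps $|\mathbf V|\ge U_0$ everywhere, then

$$\min(\zeta,\kappa)=\min(\xi,\kappa).\tag{27}$$

For $d=2$, the same restriction applies to increments taken along the flow. Roughness may then also escape the probe by varying only across the flow.

Finally, take $p=2$ and $D\le d-1$, so that $\kappa=3$. For power-law spectra, (25) and (27) become

$$\nu\ge\min(\mu,4),\qquad\min(\nu,4)=\min(\mu,4),\tag{28}$$

the second under the conditions of (27). Under those conditions, the Ku pair is the only one in Section II B that can persist to arbitrarily high frequencies.

### F. Optimality of the remainder.

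We give two families of exact periodic solutions with $\rho\equiv U^2/g$. For both, $Z=0$ at small $\tau$, and $W$ is given by (18) with $G$ replaced by $g$.

For $p\le2$, take a deep-water Stokes wave [18] of fixed small steepness, with wavelength $\Lambda\to0$ and phase speed $c\propto\sqrt{g\Lambda}$. Let it ride on a uniform current $U/2$. Then $V=U/2+v$ with $|v|\le c/2$, and $\delta_\tau\eta$ equals the space difference with step $(U/2+c)\tau$.

Choose $\tau=\Lambda/(2U)$, and expand both steps about $\Lambda/4$. This gives

$$\delta_\tau\eta-\delta_{\tau V}\eta=(c-v)\tau\,[\eta_x(x+\Lambda/4)-\eta_x(x-\Lambda/4)]+O(c^2\tau^2/\Lambda).$$

The bracket is a fixed nonzero function of $x/\Lambda$, up to translation, and the error has relative order $c/U\to0$. Since $c\tau\propto(gU\tau^3)^{1/2}$, the left side of (22) is at least a constant times $(gU\tau^3)^{p/2}$.

For $p\ge2$, take a flat surface in a deep tank that moves vertically. Then

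$$\mathbf u=B(t)\hat{\mathbf z},\qquad P=(g+\dot B)(\eta-z),\qquad A=g+\dot B .$$

Let $B$ be a smoothed sawtooth of zero mean that falls from $U$ to $-U$ at the rate $g$. Then $A\ge0$ is a train of pulses of area $2U$, spaced $2U/g$ apart. Let each pulse last at most $\tau/2$, and take $\tau\le U/(2g)$. Within $\tau/4$ of the center of a pulse,

$$\delta_\tau\eta=\int_{-\tau}^{\tau}(\tau-|\sigma|)\,[A(t+\sigma)-g]\,d\sigma\ge U\tau-g\tau^2\ge U\tau/2 .$$

Such times make up a fraction $g\tau/(4U)$ of the record, while every space increment vanishes. The left sides of (22) and (23) are therefore at least a constant times $gU^{p-1}\tau^{p+1}$.

Hence *the bound $\min(3p/2,p+1)$ on the remainder exponent cannot be raised for any $p>0$.*

## V. Summary and discussion.

We have derived relations between the space and time SFs of gravity waves from the Euler equations. Below a critical slope, the equations limit the mean acceleration and strain, and hence the velocity increments. The time signal then consists of swept spatial structure and a remainder of optimal size. Because the argument is local, it allows forcing and breaking elsewhere on the surface.

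This replaces the two modeling assumptions behind (3), random phases and frozen crests, by estimates with a controlled error. The asymmetry observed in Ref. [1] becomes the inequality (25): below the threshold $\kappa$, the time signal cannot be rougher than the space signal. The explanation offered there, in terms of non-propagating crests, has a precise counterpart in (26).

The time exponents measured in Ref. [1] lie close to $\min(3p/2,p+1)$. We do not claim to explain this agreement. Our second example shows, however, that the scaling $p+1$ at a probe does not by itself prove the presence of ridges, since pressure impulses can produce it on a flat surface.

The results have limits. The constants in (16) and (22) are not optimized, and the estimates are informative only for $\tau\ll U/g$, so we make no quantitative comparison with the flume data. Viscosity, capillarity and vorticity are neglected inside regular patches. We have not constructed a turbulent stationary state, nor computed $\xi(p)$ or $D$.

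Two questions remain open. We do not know whether the critical angles are optimal. Nor do we know whether the exponent $p+1$ can be raised for $p>2$ when external impulses are excluded. Simultaneous measurements of $\eta$ and $\mathbf V$ would allow (16) and (26) to be examined directly.
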